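\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The $L_p$-Brunn-Minkowski inequality for capacity]{The $L_p$-Brunn-Minkowski inequality for capacity fails for every $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For origin-symmetric convex bodies, the $L_p$-Brunn-Minkowski inequality is known for volume when $p\ge0$, and for electrostatic $q$-capacity when $p\ge1$. We prove that the second range cannot be enlarged: for all $1<q<n$ and $p<1$, the inequality fails for a ball and an ellipsoid of revolution. We also answer the associated uniqueness question. For $0<p<1$, and for $p=0$ if $n\ge3$, the even $L_p$ capacitary Minkowski problem can have arbitrarily many solutions for a single smooth positive density.
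\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $1<q<n$. The electrostatic $q$-capacity of a compact set $E\subset\R^n$ is
$$\Cp(E)=\inf\int_{\R^n}|\nabla\psi|^q,$$
where the infimum is over all compactly supported Lipschitz functions with $\psi\ge1$ on $E$. We call such functions admissible for $E$. The functional $\CC=\Cp^{1/(n-q)}$ is homogeneous of degree one. Like the $n$-th root of volume, it satisfies a Brunn-Minkowski inequality: for convex bodies $K,L$,
\begin{equation}\label{bm}
\CC(K+L)\ge\CC(K)+\CC(L),
\end{equation}
with equality if and only if $K$ and $L$ are homothetic. For $q=2$ this is due to Borell \cite{Bo} and to Caffarelli, Jerison and Lieb \cite{CJL}. The general case was proved by Colesanti and Salani \cite{CS}.

Let $\mathcal K_e$ be the class of origin-symmetric convex bodies, and let $h_K$ be the support function of $K$. For $K,L\in\mathcal K_e$ and $0<\lambda<1$, the $L_p$ combination $(1-\lambda)\cdot K+_p\lambda\cdot L$ is the set of all $x\in\R^n$ such that
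$$x\cdot u\le\big((1-\lambda)h_K(u)^p+\lambda h_L(u)^p\big)^{1/p}\qquad\text{for all }u\in S^{n-1}.$$
When $p=0$ the right side is read as $h_K^{1-\lambda}h_L^\lambda$. This body increases with $p$, so Brunn-Minkowski type inequalities become stronger as $p$ decreases. B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured that the inequality for volume survives in $\mathcal K_e$ down to $p=0$, and proved this in the plane. Kolesnikov and Milman \cite{KM} obtained a local version for $p$ close to $1$. A proof of the full conjecture was recently given in \cite{OAI}. See \cite{LSX} for centred bodies and \cite{LLS} for other geometric functionals.

Capacity has a parallel theory. Let $U_K$ be the equilibrium potential of a convex body $K$. The capacitary measure $\mu_K$ is the image of $|\nabla U_K|^q\,d\mathcal H^{n-1}$ under the Gauss map of $\partial K$. It was introduced by Jerison \cite{J} for $q=2$, and by Colesanti et al.\ \cite{CNS} in general. The \emph{even $L_p$ capacitary Minkowski problem} asks, given an even measure $\omega$ on $S^{n-1}$, for $K\in\mathcal K_e$ with
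\begin{equation}\label{mp}
h_K^{1-p}\,d\mu_K=d\omega .
\end{equation}
The left side is homogeneous of degree $n-q-p$ in $K$. For $p\ge1$ both the inequality and the uniqueness are known. The case $p>1$ of the next theorem is due to Zou and Xiong \cite{ZX}, see also \cite{HYZ}. For $p=1$ see \cite{CS,CNS}.

\begin{theorem}[\cite{CS,CNS,ZX}]\label{known}
Let $p\ge1$ and $K,L\in\mathcal K_e$. Then for $0<\lambda<1$,
\begin{equation}\label{lpbm}
\CC\big((1-\lambda)\cdot K+_p\lambda\cdot L\big)\ge\big((1-\lambda)\CC(K)^p+\lambda\,\CC(L)^p\big)^{1/p}.
\end{equation}
If $h_K^{1-p}d\mu_K$ and $h_L^{1-p}d\mu_L$ are proportional, then $K$ and $L$ are dilates.
\end{theorem}

For $0\le p<1$ there are existence results for the $L_p$ capacitary Minkowski problem, for example \cite{XXX,XX}. To our knowledge it has remained open whether either assertion of Theorem \ref{known} extends below $p=1$, as both do for volume. We show that neither does.

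\begin{theorem}[Failure of the inequality]\label{main1}
Let $n\ge2$, $1<q<n$ and $p<1$. There exist a centred ellipsoid of revolution $K$, a centred ball $L$ and $\lambda\in(0,1)$ such that
$$\CC\big((1-\lambda)\cdot K+_p\lambda\cdot L\big)<\min\{\CC(K),\CC(L)\}.$$
\end{theorem}

Let $\sigma$ be the uniform probability measure on $S^{n-1}$.

\begin{theorem}[Arbitrarily many solutions]\label{main2}
Let $n\ge2$, $1<q<n$ and $0\le p<1$, with $(n,p)\ne(2,0)$. For every $N\in\mathbb N$ and $\epsilon>0$ there exist an even positive $f\in C^\infty(S^{n-1})$ with $\|f-1\|_{L^1(\sigma)}<\epsilon$, and pairwise non-homothetic bodies $K_1,\dots,K_N\in\mathcal K_e$, such that
$$h_{K_i}^{1-p}\,d\mu_{K_i}=c_if\,d\sigma,\qquad c_i>0,\quad i=1,\dots,N.$$
If $p\ne n-q$, the bodies can be dilated so that $c_1=\dots=c_N=1$.
\end{theorem}

\begin{corollary}
Inequality \eqref{lpbm} holds throughout $\mathcal K_e$ if and only if $p\ge1$. If $n\ge3$ and $p\ge0$, then solutions of \eqref{mp} are unique up to dilation, for all smooth positive even data given up to a constant factor, if and only if $p\ge1$.
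\end{corollary}

\begin{remark}
Theorem \ref{main2} leaves open uniqueness in the planar logarithmic problem, $(n,p)=(2,0)$. The failure of the inequality in that case is covered by Theorem \ref{main1}.
\end{remark}

The closest earlier results concern intrinsic volumes. Bianchini, Colesanti, Pagnini and Roncoroni \cite{BCPR} used degenerate bodies to disprove their $L_p$-Brunn-Minkowski inequality for small $p$. Patsalos and Saroglou \cite{PS} disproved it for every $p<1$. We also use degenerate bodies. A flat disc has positive capacity, and an $L_p$ combination with weight $\lambda$ gives it a thickness of order only $\lambda^{1/p}$. For intrinsic volumes the effect of a thickness $b$ is linear in $b$. For capacity there is no such formula, and the gradient of the potential is singular along the rim. Our main estimate, Lemma \ref{plate}, shows that the effect is still $O(b^\gamma)$ for every $\gamma<1$. This is what allows $p$ to approach $1$.

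In Section 2 we estimate the capacity of thin plates and deduce Theorem \ref{main1}. In Section 3 we prove Theorem \ref{main2}, by finding a local maximiser of a variational problem near each of $N$ flat sets.

\section{Proof of Theorem \ref{main1}}

The argument has four steps.
\begin{itemize}
\item[1.] Nested sets of nearly equal capacity have nearly equal energy densities. This is Lemma \ref{stab}.
\item[2.] Comparing a set with its translates, we show that thin layers carry little energy. This is Lemma \ref{layer}.
\item[3.] We open a flat set into a plate by a map whose distortion is concentrated near the rim. Step 2 controls the cost. This is Lemma \ref{plate}.
\item[4.] We enclose the $L_p$ combination of a thin ellipsoid and a ball in such a plate.
\end{itemize}
Steps 1 and 2 adapt Savar\'e's variational version of the difference quotient method \cite{Sa}.

We write $B$ for the closed unit ball, and $C,c$ for positive constants that may change from line to line. Capacity is monotone and invariant under isometries. Since $q>1$, it is positive on convex sets of dimension at least $n-1$. Also $\Cp(E+tB)\to\Cp(E)$ as $t\to0^+$. Hence $\Cp$ is upper semicontinuous in the Hausdorff metric, and the inequality in \eqref{bm} holds for all compact convex sets.

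Let $\mathcal A(E)$ be the closure in $L^q(\R^n;\R^n)$ of the set of gradients of admissible functions for $E$. This closed convex set has a unique element $X_E$ of least norm, and $\int|X_E|^q=\Cp(E)$. By minimality, $\int|X_E|^{q-2}X_E\cdot(Y-X_E)\ge0$ for all $Y\in\mathcal A(E)$. In particular,
\begin{equation}\label{vi}
\Cp(E)=\int|X_E|^q\le\int|X_E|^{q-1}|Y|\qquad\text{for all }Y\in\mathcal A(E).
\end{equation}
Put $v_E=|X_E|^{q/2}\in L^2(\R^n)$.

\begin{lemma}\label{stab}
If $E\subset F$ are compact, then
$$\|v_F-v_E\|_{L^2}^2\le C\big(\Cp(F)-\Cp(E)\big),$$
where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
There is $c=c(q)>0$ such that, for all $s,t\ge0$,
$$t^q-s^q-qs^{q-1}(t-s)\ge c\,(t^{q/2}-s^{q/2})^2.$$
Indeed, by homogeneity we may take $s=1$. The quotient of the two sides is then positive for $t\ne1$, and has positive limits as $t\to1$ and as $t\to\infty$.

Take $s=|X_E|$ and $t=|X_F|$, and integrate. Since $X_F\in\mathcal A(E)$, the integral of $s^{q-1}(t-s)$ is nonnegative by \eqref{vi}.
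\end{proof}

\begin{lemma}\label{layer}
Let $E$ be compact, let $w$ be a unit vector, and let $0<\gamma<1$. Suppose that
$$\Cp(E+t[-w,w])-\Cp(E)\le At^\gamma\qquad\text{for }0<t\le1.$$
If an open set $S$ meets each line parallel to $w$ in a set of diameter at most $\ell$, then
$$\int_S|X_E|^q\le C\big(A+\Cp(E)\big)\ell^\gamma,$$
where $C$ depends only on $q$ and $\gamma$.
\end{lemma}

\begin{proof}
We may assume $\ell<1$. Write $v=v_E$. The set $E+t[-w,w]$ contains both $E$ and $E-tw$. Applying Lemma \ref{stab} to these two inclusions gives
\begin{equation}\label{besov}
\|v(\cdot+tw)-v\|_{L^2}\le C\sqrt A\,t^{\gamma/2},\qquad0<t\le1.
\end{equation}
For $y$ in the projection of $S$ onto $w^\perp$, let $a(y)=\inf\{s:y+sw\in S\}$. This function is upper semicontinuous. Set
$$S_t=\{y+sw:\ a(y)\le s<a(y)+t\},\qquad M(t)=\|v\|_{L^2(S_t)}.$$
Then $S\subset S_\ell$, and $S_{2t}$ is the disjoint union of $S_t$ and $S_t+tw$. By \eqref{besov}, the norm of $v$ on each of these two sets is at least $M(t)-C\sqrt A\,t^{\gamma/2}$. Therefore
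$$M(t)\le2^{-1/2}M(2t)+C\sqrt A\,t^{\gamma/2},\qquad0<t\le1.$$
Let $k$ be the least integer with $2^k\ell\ge1$. Iterating $k$ times, we obtain
$$M(\ell)\le2^{-k/2}\|v\|_{L^2}+C\sqrt A\,\ell^{\gamma/2}\sum_{j\ge0}2^{-j(1-\gamma)/2}.$$
The lemma follows, since $2^{-k}\le\ell\le\ell^\gamma$ and $\|v\|_{L^2}^2=\Cp(E)$.
\end{proof}

\begin{lemma}[Thin plates]\label{plate}
Let $e$ be a unit vector, and let $D\subset e^\perp$ be a compact convex set with $r(B\cap e^\perp)\subset D\subset B$, where $r>0$. For $0<\gamma<1$ and $0<b\le1$,
$$\Cp(D+b[-e,e])\le\Cp(D)+Cb^\gamma,$$
where $C$ depends only on $n,q,r,\gamma$.
\end{lemma}

\begin{proof}
Take $e=e_n$ and write $x=(y,z)\in\R^{n-1}\times\R$. Let $d=d(y)=\dist(y,D)$, and consider the flat set $E=\{(y,0):d(y)\le b\}$. We have $E\subset(1+b/r)D$, so
\begin{equation}\label{enl}
\Cp(E)\le\Cp(D)+Cb.
\end{equation}
For a unit vector $w\in e^\perp$ we also have $E+t[-w,w]\subset(1+t/r)E$. Thus Lemma \ref{layer} applies to $E$ and $w$, with $A\le C$.

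We first claim that
\begin{equation}\label{shell}
\int_{\{0<d<\ell\}}|X_E|^q\le C\ell^\gamma\qquad\text{for all }\ell>0.
\end{equation}
Outside $D$, the convex function $d$ is $C^1$ and $|\nabla d|=1$. So $\{0<d<\ell\}$ is covered by the open sets
$$S_w=\{(y,z):\ 0<d<\ell,\ \partial_wd>n^{-1/2}\},\qquad w\in\{\pm e_1,\dots,\pm e_{n-1}\}.$$
If $x$ and $x+sw$ lie in $S_w$ and $s>0$, then convexity gives $\ell>d(y+sw)\ge s\,n^{-1/2}$. Hence $S_w$ meets each line parallel to $w$ in a set of diameter at most $\sqrt n\,\ell$. Lemma \ref{layer} now gives \eqref{shell}.

Next we open the slit. Let $m=\max\{b,d\}$, and for $z\ge0$ define
$$g(y,z)=b\Big(1-\frac{d}{z+m}\Big),\qquad\Phi(y,z)=\big(y,\,z+g(y,z)\big).$$
Put $\kappa=b/m$ where $d>0$, and $\kappa=0$ where $d=0$. Then $0\le\kappa\le1$ and $g(y,0)=(b-d)_+$. Almost everywhere,
$$0\le\partial_zg\le\kappa,\qquad|\nabla_yg|\le2\kappa.$$
It follows that $\Phi$ is a bi-Lipschitz map of $\{z\ge0\}$ onto $\{z\ge(b-d)_+\}$, with
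\begin{equation}\label{distort}
\|(D\Phi)^{-1}\|\le1+3\kappa,\qquad\det D\Phi\le1+\kappa.
\end{equation}
Define $\Phi$ on $\{z<0\}$ by reflection.

Let $\psi$ be admissible for $E$, and let $\psi_1=\min\{\psi,1\}$. Set $\tilde\psi=\psi_1\circ\Phi^{-1}$ on $\{|z|>(b-d)_+\}$, and $\tilde\psi(y,z)=\psi_1(y,0)$ on the remaining set. This function is Lipschitz and compactly supported. Since $\psi_1=1$ on $E$, it equals $1$ on $\{|z|\le b-d\}$, which contains $D+b[-e,e]$. By \eqref{distort},
$$\Cp(D+b[-e,e])\le\int|\nabla\tilde\psi|^q\le\int(1+C\kappa)|\nabla\psi|^q.$$
Letting $\nabla\psi\to X_E$ in $L^q$, we get
$$\Cp(D+b[-e,e])\le\Cp(E)+C\int\kappa|X_E|^q.$$
Finally, $\kappa\le2^{-j}$ where $2^jb\le d<2^{j+1}b$. So \eqref{shell} yields
$$\int\kappa|X_E|^q\le Cb^\gamma+C\sum_{j\ge0}2^{-j}(2^{j+1}b)^\gamma\le Cb^\gamma.$$
Together with \eqref{enl}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
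The $L_p$ combination increases with $p$, so we may assume $0<p<1$. Let $D_i=B\cap e_i^\perp$, $D=D_n$ and $\rho=(1-1/n)^{1/2}$. Put $L=\rho B$. The support function of $\frac1n(D_1+\dots+D_n)$ is $\frac1n\sum_i(1-u_i^2)^{1/2}$, which is at most $\rho$. By \eqref{bm}, therefore, $\CC(L)\ge\CC(D)$.

Let $K$ be the centred ellipsoid with semi-axes $1,\dots,1,\lambda^{1/p}$, the last one along $e_n$. It contains $D$, so $\CC(K)\ge\CC(D)$.

Keeping only the constraints with $u\perp e_n$ or $u=\pm e_n$, we see that
$$(1-\lambda)\cdot K+_p\lambda\cdot L\subset aD+b[-e_n,e_n],$$
where $a=\big(1-\lambda(1-\rho^p)\big)^{1/p}\in[\rho,1]$ and $b=(2\lambda)^{1/p}$. Fix $\gamma\in(p,1)$. For small $\lambda$, Lemma \ref{plate} gives
\begin{align*}
\Cp\big((1-\lambda)\cdot K+_p\lambda\cdot L\big)&\le a^{n-q}\Cp(D)+Cb^\gamma\\
&\le\Cp(D)-c\lambda+C\lambda^{\gamma/p},
\end{align*}
with $c,C$ independent of $\lambda$. Since $\gamma/p>1$, the right side is less than $\Cp(D)$ once $\lambda$ is small enough.
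\end{proof}

\section{Proof of Theorem \ref{main2}}

Throughout this section, $0\le p<1$ and $(n,p)\ne(2,0)$. We fix $\gamma$ with
\begin{equation}\label{gam}
\max\Big\{p,\frac{q-2}{q-1}\Big\}<\gamma<1.
\end{equation}
Let $\mathcal S$ be the family of origin-symmetric compact convex sets other than $\{0\}$. Let $\mathcal S_1$ be the compact subfamily on which $\max_{S^{n-1}}h_K=1$. We consider even probability measures $\omega\ge\sigma/2$ on $S^{n-1}$ with bounded density. For $K\in\mathcal S$ put
$$G_\omega(K)=\log\CC(K)-\log\|h_K\|_\omega\in[-\infty,\infty).$$
Here $\|h\|_\omega=(\int h^p\,d\omega)^{1/p}$ if $p>0$, and $\|h\|_\omega=\exp\int\log h\,d\omega$ if $p=0$. The functional $G_\omega$ is invariant under dilations. It is the capacitary analogue of the functional used for volume in \cite{BLYZ}.

The proof has three steps.
\begin{itemize}
\item[1.] Among the sets contained in a given hyperplane, every maximiser of $G_\sigma$ has dimension $n-1$. This is Lemma \ref{flat}.
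\item[2.] A local maximiser of $G_\omega$ of dimension at least $n-1$ has interior points and solves \eqref{mp} up to a constant. This is Lemma \ref{euler}.
\item[3.] We add to $\sigma$ small bumps in $N$ directions. By Lemma \ref{plate}, each bump traps a local maximiser that is thin in the corresponding direction.
\end{itemize}

We begin with some elementary bounds. Set
$$\varphi(t)=\frac{t^p-1}{p},\qquad\Lambda(s)=\frac{\log(1+ps)}{p},\qquad I_\omega(K)=\int\varphi(h_K)\,d\omega,$$
with $\varphi(t)=\log t$ and $\Lambda(s)=s$ when $p=0$. Both $\varphi$ and $\Lambda$ are increasing and concave, $\varphi\ge\log$, and $\log\|h_K\|_\omega=\Lambda(I_\omega(K))$.

Suppose that $\frac12\le\max h_K\le1$. Then for some unit vector $x$,
\begin{equation}\label{low}
\tfrac12|x\cdot u|\le h_K(u)\le1\qquad\text{for all }u\in S^{n-1}.
\end{equation}
Consequently
\begin{equation}\label{lam}
1\le\Lambda'(I_\omega(K))=\Big(\int h_K^p\,d\omega\Big)^{-1}\le C.
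\end{equation}
By \eqref{low}, the functions $\varphi(h_K)$ are bounded in $L^2(\omega)$. So $I_\omega$ is continuous on $\mathcal S_1$, and $G_\omega$ is upper semicontinuous there.

For $h,t>0$ we have $\varphi(h+t)-\varphi(h)=h^p\varphi(1+t/h)\le\gamma^{-1}h^{p-\gamma}t^\gamma$. As $0<\gamma-p<1$, the bound \eqref{low} shows that
\begin{equation}\label{cost}
I_\sigma(K')-I_\sigma(K)\le Ct^\gamma\qquad\text{whenever }h_{K'}\le h_K+t.
\end{equation}
The constants in \eqref{lam} and \eqref{cost} depend only on $n,p,\gamma$.

\begin{lemma}\label{flat}
Let $e$ be a unit vector. On $\{D\in\mathcal S:D\subset e^\perp\}$, the functional $G_\sigma$ attains a finite maximum $m_0$, independent of $e$. Every maximiser has dimension $n-1$.
\end{lemma}

\begin{proof}
The maximum exists by compactness and upper semicontinuity. It is finite because $\Cp(B\cap e^\perp)>0$, and it is independent of $e$ by rotation invariance.

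Let $D\in\mathcal S_1$ be a maximiser, so that $\Cp(D)>0$. Suppose $\dim D\le n-2$, and choose a unit vector $w\in e^\perp$ orthogonal to $D$. The sets $D+t[-w,w]$ are competitors. Hence \eqref{lam}, \eqref{cost} and the concavity of $\Lambda$ give
$$\Cp(D+t[-w,w])-\Cp(D)\le Ct^\gamma,\qquad0<t\le1.$$
The open set $S=\{x:\dist(x,D)<t\}$ has volume at most $Ct^2$. It meets each line parallel to $w$ in a set of diameter at most $2t$. Apply \eqref{vi} to the gradient of $(1-\dist(x,D)/t)_+$. By H\"older's inequality and Lemma \ref{layer},
$$\Cp(D)\le\Big(\int_S|X_D|^q\Big)^{\frac{q-1}{q}}\big(Ct^{2-q}\big)^{\frac1q}\le Ct^{\frac{\gamma(q-1)+2-q}{q}}.$$
The last exponent is positive by \eqref{gam}. Letting $t\to0$ gives $\Cp(D)=0$, a contradiction.
\end{proof}

For the second step we need two results from the case $p=1$. The first is the Hadamard formula \cite{J,CNS}: for convex bodies $E,F$,
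$$\frac{d}{dt}\Big|_{t=0^+}\Cp(E+tF)=(q-1)\int h_F\,d\mu_E.$$
Combined with \eqref{bm} and homogeneity, it gives
\begin{equation}\label{mink}
\frac{\CC(F)}{\int h_F\,d\mu_E}\le\frac{\CC(E)}{\int h_E\,d\mu_E}.
\end{equation}
The second is the solution of the Minkowski problem for capacity. Let $\nu$ be a finite measure on $S^{n-1}$ with centroid at the origin, not concentrated on a great subsphere. Then there is a convex body $E$, with nonempty interior, such that $\mu_E$ is a positive multiple of $\nu$. For the full range $1<q<n$ this is \cite[Theorem B]{AGH}, which extends \cite{J,CNS}.

\begin{lemma}\label{euler}
Let $K\in\mathcal S$ have dimension at least $n-1$. Suppose that for each $F\in\mathcal K_e$ we have $G_\omega(K+tF)\le G_\omega(K)$ for all sufficiently small $t>0$. Then $K\in\mathcal K_e$, and $h_K^{1-p}d\mu_K$ is a positive multiple of $\omega$.
\end{lemma}

\begin{proof}
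Let $d\nu=h_K^{p-1}d\omega$. For some hyperplane, $h_K(u)$ is at least a constant times the length of the projection of $u$ onto it. Since $p-1>-(n-1)$, the measure $\nu$ is finite. This is the only place where we use $(n,p)\ne(2,0)$. Moreover $\nu$ is even, and it is not concentrated on a great subsphere.

By the concavity of $\varphi$ and $\Lambda$,
$$\log\|h_K+th_F\|_\omega\le\log\|h_K\|_\omega+t\,\frac{\int h_F\,d\nu}{\int h_K\,d\nu}.$$
Also $\CC(K+tF)\ge\CC(K)+t\,\CC(F)$ and $\CC(K)>0$. Using the hypothesis and letting $t\to0^+$, we obtain
\begin{equation}\label{lin}
\frac{\CC(F)}{\int h_F\,d\nu}\le\frac{\CC(K)}{\int h_K\,d\nu}\qquad\text{for all }F\in\mathcal K_e.
\end{equation}

Let $E$ be a convex body with $\mu_E$ proportional to $\nu$, and put $\theta=\CC(E)/\int h_E\,d\nu$. Take $F=\frac12(E-E)$ in \eqref{lin}. Then $\CC(F)\ge\CC(E)$ by \eqref{bm}, and $\int h_F\,d\nu=\int h_E\,d\nu$ because $\nu$ is even. Thus $\CC(K)\ge\theta\int h_K\,d\nu$. Now apply \eqref{mink} to the body $2E+K$, and then use \eqref{bm}:
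$$\CC(2E+K)\le\theta\int(2h_E+h_K)\,d\nu\le2\,\CC(E)+\CC(K)\le\CC(E)+\CC(E+K).$$
So equality holds in \eqref{bm} for the convex bodies $E$ and $E+K$, and they are homothetic. Hence $h_K$ differs from $a\,h_E$ by a linear function, for some $a\in\R$. Comparing widths shows that $a>0$, since $K$ is not a point. Therefore $K$ is homothetic to $E$. In particular $K$ has interior points, and $\mu_K$ is proportional to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix pairwise non-parallel unit vectors $w_1,\dots,w_N$, and fix $\beta\in(0,\gamma-p)$. Let $b>0$ be small and put $\delta=b^\beta$. All constants below are independent of $b$.

Choose even probability measures $\nu_i$ with smooth densities bounded by $Cb^{1-n}$, such that $\nu_i$ is supported within distance $b/4$ of $\pm w_i$. Set
$$\omega=(1-\delta)\sigma+\frac{\delta}{N}\sum_{i=1}^N\nu_i=f\,d\sigma.$$
For small $b$ we have $\omega\ge\sigma/2$. The function $f$ is smooth, even and positive, and $\|f-1\|_{L^1(\sigma)}\le2\delta<\epsilon$.

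For $K\in\mathcal S_1$, Jensen's inequality and \eqref{low} give
$$0\ge I_{\nu_i}(K)\ge-2\log\int h_K^{-1/2}\,d\nu_i\ge-C\log(1/b).$$
Also $-C\le I_\sigma(K)\le0$. By \eqref{lam}, on $\mathcal S_1$ we therefore have
\begin{equation}\label{close}
G_\sigma-C\delta\log(1/b)\le G_\omega\le G_\sigma+C\delta\log(1/b).
\end{equation}

Let $K_i$ maximise $G_\omega$ on the compact family
$$\mathcal U_i=\{K\in\mathcal S_1:\ h_K(w_i)\le b\},$$
and let $D_i$ be the orthogonal projection of $K_i$ onto $w_i^\perp$. Then
\begin{equation}\label{proj}
K_i\subset D_i+b[-w_i,w_i],\qquad|h_{K_i}-h_{D_i}|\le b,\qquad D_i\subset B.
\end{equation}

We claim that there is $r>0$ such that, for all small $b$,
\begin{equation}\label{inr}
D_i\supset r(B\cap w_i^\perp),\qquad i=1,\dots,N.
\end{equation}
Otherwise, for some $i$ and along some sequence $b\to0$, the sets $K_i$ and $D_i$ converge to a set $D\in\mathcal S_1$ with $D\subset w_i^\perp$ and $\dim D\le n-2$. The family $\mathcal U_i$ contains a maximiser from Lemma \ref{flat}, so \eqref{close} gives $G_\sigma(K_i)\ge m_0-C\delta\log(1/b)$. By upper semicontinuity $G_\sigma(D)\ge m_0$, which contradicts Lemma \ref{flat}.

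By \eqref{inr}, $\dim K_i\ge n-1$. Since the directions are pairwise non-parallel, \eqref{proj} and \eqref{inr} also show that, for small $b$ and $j\ne i$,
\begin{equation}\label{sep}
h_{K_i}\ge c\quad\text{within distance $b/4$ of }\pm w_j.
\end{equation}

We now prove that $h_{K_i}(w_i)<b$ when $b$ is small. Suppose instead that $h_{K_i}(w_i)=b$. We compare $K_i$ with $D_i$. By \eqref{proj}, \eqref{inr} and Lemma \ref{plate},
\begin{equation}\label{loss}
\log\CC(K_i)-\log\CC(D_i)\le Cb^\gamma.
\end{equation}
By \eqref{cost}, $I_\sigma(D_i)-I_\sigma(K_i)\le Cb^\gamma$. For $j\ne i$, \eqref{proj} and \eqref{sep} give $I_{\nu_j}(D_i)-I_{\nu_j}(K_i)\le Cb$. Both support functions are $1$-Lipschitz, so on the support of $\nu_i$ we have $h_{D_i}\le b/4$ and $h_{K_i}\ge3b/4$. Hence
$$I_{\nu_i}(D_i)-I_{\nu_i}(K_i)\le\varphi(b/4)-\varphi(3b/4)=-cb^p.$$
Adding these estimates, we find
$$I_\omega(D_i)-I_\omega(K_i)\le Cb^\gamma-cb^{\beta+p}.$$
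The right side is negative for small $b$, because $\beta+p<\gamma$. Then \eqref{lam} and \eqref{loss} yield
$$G_\omega(D_i)-G_\omega(K_i)\ge cb^{\beta+p}-Cb^\gamma>0$$
for small $b$. But a dilate of $D_i$ belongs to $\mathcal U_i$, contradicting the choice of $K_i$.

Thus $h_{K_i}(w_i)<b$. For each $F\in\mathcal K_e$ and all small $t>0$, a dilate of $K_i+tF$ therefore belongs to $\mathcal U_i$. By Lemma \ref{euler}, $K_i\in\mathcal K_e$ and
$$h_{K_i}^{1-p}\,d\mu_{K_i}=c_if\,d\sigma\qquad\text{with }c_i>0.$$
For $j\ne i$ and small $b$, \eqref{sep} gives $h_{K_i}(w_j)\ge c>b>h_{K_j}(w_j)$. So the $K_i$ are distinct elements of $\mathcal S_1$, and no two of them are homothetic. The last assertion of the theorem holds because the left side of \eqref{mp} is homogeneous of degree $n-q-p$.
\end{proof}

\end{document}
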